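\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Ques}[Theo]{Question}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Remark}[Theo]{Remark}

\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Syz}{{\rm Syz}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Baer's criterion for absolute purity over a domain]{On Baer's criterion for absolutely pure modules over an integral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an integral domain. An $R$-module is f-injective if it
satisfies Baer's extension condition for the finitely generated ideals of
$R$. We settle the question of whether such a module has to be absolutely
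pure when $R$ is not coherent. We first prove that it does if $R$ is a Krull
domain or a polynomial ring over an arbitrary integrally closed domain. We
then prove that the answer for domains is negative in general, and that
neither of the two conditions which together characterize Krull domains is
sufficient. For every $n\ge 1$, we construct a one-dimensional local Mori
domain and a module in which all consistent finite linear systems in $n$
unknowns are solvable, while some such system in $n+1$ unknowns is not. We
also construct one local completely integrally closed domain over which this
happens for all $n$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Baer \cite{Ba}, a module $M$ over a ring $R$ is injective as
soon as every homomorphism from a left ideal to $M$ extends to $R$. The
finitary counterpart of injectivity is absolute purity, also called
FP-injectivity, which requires that $\Ext^1_R(N,M)=0$ for every finitely
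presented module $N$; see \cite{Ma,Me,St}. The finitary counterpart of Baer's
condition involves only the finitely generated left ideals, and the modules
satisfying it have been called f-injective \cite{Gu}, $\aleph_0$-injective
\cite{ES} and coflat \cite{Da}. The first property says that every consistent
finite system of linear equations can be solved in $M$, and the second says
this for the systems in one unknown. The two agree when $R$ is coherent; see
\cite{ES,St}. Whether they always agree is a problem which goes back at least
to Damiano \cite{Da}, and which is recorded as open by Parra and P\'erez
\cite[Remark 4.7]{PP}. The difficulty is that, without coherence, eliminating
an unknown from a finite system may leave infinitely many equations in the
other unknowns, and the solutions of the finite subsystems need not fit
together. Our aim is to solve this problem for integral domains, where
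absolutely pure modules form part of the theory of divisible modules; see
\cite[Chapter IX]{FS}. We shall see that the answer is positive for two large
classes of domains which need not be coherent. It is negative in general,
even for domains close to Krull domains, and no bound on the number of
unknowns gives a test for absolute purity.

\smallskip

Section $1$ fixes the notation and contains a lemma on linear systems over a
valuation ring. In Section $2$, we prove that f-injective modules are
absolutely pure over every Krull domain, and over $D[x]$ for every integrally
closed domain $D$. In Section $3$, we introduce $n$-obstructions, which are
certain pairs of submodules of the field of fractions. Over a countable
domain, an $n$-obstruction produces a module which solves the consistent
systems in $n$ unknowns but not those in $n+1$ unknowns. The last two sections
supply the obstructions. Recall that a domain is Krull precisely when it is
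Mori and completely integrally closed. Section $4$ gives, for each $n$, a
one-dimensional local Mori domain with an $n$-obstruction. Section $5$ gives a
local completely integrally closed domain which has an $n$-obstruction for
every $n$, and closes with a question on GCD domains.

\section{Modules and systems of linear equations}

Let $R$ be a commutative integral domain with field of fractions $Q$. For
$n\ge 1$, we write $\A_n(R)$ for the class of the $R$-modules $M$ such that
$\Ext^1_R(N,M)=0$ whenever $N$ is finitely presented and generated by $n$
elements. Equivalently, every homomorphism from a finitely generated submodule
of $R^n$ to $M$ extends to $R^n$. In the terminology of \cite{CDLZ}, these are
the modules which are $(n,m)$-injective for all $m$. We have
$$\A_1(R)\supseteq \A_2(R)\supseteq \A_3(R)\supseteq\cdots .$$
The modules in $\A_1(R)$ are the \emph{f-injective} ones, and the modules
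lying in every $\A_n(R)$ are the \emph{absolutely pure} ones. We say that $R$
\emph{satisfies Baer's criterion for absolute purity} if all these classes
coincide.

\smallskip

It will be convenient to express this with matrices. For an $m\times n$
matrix $Z$ over $R$, put
$$\Syz(Z)=\{w\in R^m \mid wZ=0\}.$$
Vectors written to the left of a matrix are rows, and those written to the
right are columns. Given a module $M$ and a column $b\in M^m$, the system
$Zx=b$ is \emph{consistent} if $wb=0$ for all $w\in \Syz(Z)$. This means that
there is a homomorphism from the row module of $Z$ to $M$ which sends the
$i$-th row to $b_i$. Extending it to $R^n$ amounts to solving the system.
Thus $M\in\A_n(R)$ if and only if every consistent system over $M$ in $n$
unknowns has a solution in $M^n$. Note that consistency does not change when
$M$ is replaced by a larger module.

\smallskip

We shall use some standard ideal theory, for which we refer to
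\cite[Chapters V--VII]{Bo}, \cite{Gi} and \cite{Bar}. For a non-zero
fractional ideal $I$, put $I^{-1}=\{q\in Q\mid qI\subseteq R\}$. One calls $I$
\emph{divisorial} if $(I^{-1})^{-1}=I$, and $R$ is a \emph{Mori domain} if
its divisorial ideals satisfy the ascending chain condition. It is
\emph{completely integrally closed} if $q\in R$ whenever $q\in Q$ and
$dq^e\in R$ for some $d\neq 0$ and all $e\ge 0$. It is a \emph{Krull domain}
if its localizations at the primes of height one are discrete valuation rings
with intersection $R$, and each non-zero element lies in finitely many of these
primes. A domain is Krull if and only if it is Mori and completely integrally
closed. Integrally closed noetherian domains are Krull, and the class of Krull
domains is stable under localization and under adjoining any set of
indeterminates. Finally, an integrally closed domain is the intersection of
the valuation rings of its field of fractions which contain it.

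\smallskip

The number of unknowns will enter our arguments through the following
elementary fact.

\begin{Lemma}\label{short}
Let $V$ be a valuation ring of a field $Q$, let $Z$ be an $m\times n$ matrix
over $Q$, and let $\mu\in Q^m$ be a column which is not in $ZQ^n$. Then there
is a row $w\in V^m$ such that
\begin{enumerate}[$(1)$]
\item $wZ=0$,
\item one entry of $w$ is $1$, and at most $n$ of the other entries are
non-zero,
\item $\mu\in (w\mu)V^m+ZQ^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $r\le n$ be the rank of $Z$, and take an $m\times r$ matrix whose columns
form a basis of $ZQ^n$. Choose a set $P$ of $r$ rows whose minor has least
value, and multiply on the right by the inverse of the corresponding
submatrix. We obtain a matrix $Z'$, with columns indexed by $P$, which has the
same column space as $Z$ and whose rows in $P$ form the identity matrix. By
Cramer's rule, its entries $z'_{ip}$ lie in $V$. Subtracting from $\mu$ a
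combination of the columns of $Z'$, we get a non-zero column $\mu'$ with
$\mu'_p=0$ for $p\in P$. Let $\mu'_i$ be an entry of least value, so that
$i\notin P$, and put
$$w=e_i-\textstyle\sum_{p\in P}z'_{ip}e_p,$$
where $e_1,\ldots,e_m$ is the standard basis. Then $wZ'=0$, which gives (1),
and (2) is clear. Moreover, $w\mu=w\mu'=\mu'_i$ and $\mu'\in\mu'_iV^m$, which
gives (3).
\end{proof}

\section{Domains satisfying Baer's criterion}

This section contains our positive results. They rest on finding, in a
finitely generated torsion-free module, a flag whose terms are still finitely
generated. Let us say that a finitely generated torsion-free module $U$ has the
\emph{extension property} if, for every f-injective module $M$ and every
finitely generated torsion-free module $U'\supseteq U$, each homomorphism
$U\to M$ extends to $U'$. Taking $U'=R^n$, we see that $R$ satisfies Baer's
criterion for absolute purity if every such $U$ has the extension property. We
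regard a torsion-free module $U$ as a submodule of $Q\otimes_RU$.

\begin{Lemma}\label{extension}
Let $U$ be a finitely generated torsion-free module.
\begin{enumerate}[$(1)$]
\item If $U$ has rank at most one, then it has the extension property.
\item Let $U_1$ be a finitely generated submodule such that $U/U_1$ is
torsion-free. If $U_1$ and $U/U_1$ have the extension property, then so does
$U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U'\supseteq U$ and $\varphi:U\to M$ be as in the definition. For (1), we
may assume that $U\ne 0$. Choose a $Q$-linear form $\pi$ on $Q\otimes_RU'$
which is injective on $U$, and scale it so that $\pi(U')\subseteq R$. Then
$\pi(U)$ is a finitely generated ideal. The homomorphism $\pi(U)\to M$ induced
by $\varphi$ extends to $R$, and composing with $\pi$ gives the required
extension.

For (2), extend the restriction of $\varphi$ to $U_1$ to a homomorphism
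$\psi:U'\to M$. Then $\varphi-\psi|_U$ factors through $U/U_1$. Since $U/U_1$
is torsion-free, we have $U\cap QU_1=U_1$. So $U/U_1$ embeds in the finitely
generated torsion-free module $U'/(U'\cap QU_1)$. It follows that
$\varphi-\psi|_U$ extends to $U'$, and hence so does $\varphi$.
\end{proof}

Let $V\supseteq R$ be a valuation ring of $Q$, with maximal ideal $\m_V$. The
$V$-module $VU$ is free, of the same rank as $U$. We call $u\in U$
\emph{unimodular at} $V$ if its class in $VU/\m_VU$ is non-zero.

\begin{Lemma}\label{unimodular}
Let $\mathcal V$ be a family of valuation rings of $Q$ with intersection $R$.
Suppose that every finitely generated torsion-free module of rank at least two
has a non-zero element which is unimodular at all $V\in\mathcal V$. Then $R$
satisfies Baer's criterion for absolute purity.
\end{Lemma}

\begin{proof}
Let $u\in U$ be such an element, and let $q\in Q$ with $qu\in U$. If
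$q\notin V$ for some $V\in \mathcal V$, then $q^{-1}\in\m_V$ and
$u\in\m_VU$, which is excluded. Hence $q\in R$. This proves that
$U\cap Qu=Ru$, so that $U/Ru$ is torsion-free. By Lemma \ref{extension} and
induction on the rank, every finitely generated torsion-free module has the
extension property.
\end{proof}

For integrally closed noetherian domains, the existence of such elements
underlies Bourbaki's theorem that a finitely generated torsion-free module is
an extension of an ideal by a free module; see
\cite[Chapter VII, \S 4.9]{Bo}. The same argument applies to Krull domains.

\begin{Theo}\label{krull}
Over a Krull domain, every f-injective module is absolutely pure.
\end{Theo}

\begin{proof}
We apply Lemma \ref{unimodular} to the rings $R_\p$, where $\p$ runs through
the primes of height one. Let $U$ be finitely generated and torsion-free of
rank at least two, and put $U(\p)=U_\p/\p U_\p$. A linearly independent family
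in $U$ remains independent in $U(\p)$ for all but finitely many $\p$. Indeed,
it is part of a basis of a free submodule $F$ with $aU\subseteq F$ for some
$a\ne 0$, and $U_\p=F_\p$ when $a\notin\p$.

Take $0\ne u_1\in U$, and let $\Sigma_1$ be the finite set of those $\p$ for
which $u_1$ vanishes in $U(\p)$. If $\Sigma_1$ is empty, then $u_1$ will do.
Otherwise, for each $\p\in\Sigma_1$, choose $v_\p\in U$ which is non-zero in
$U(\p)$, and choose $r_\p\in R\setminus\p$ lying in the other members of
$\Sigma_1$. Then $u_2=\sum r_\p v_\p$ is non-zero in $U(\p)$ for all
$\p\in\Sigma_1$. If $u_2\in Qu_1$, we add to it an element $rv$, where
$v\in U\setminus Qu_1$ and $r\neq 0$ lies in every member of $\Sigma_1$. So we
may assume that $u_1,u_2$ are linearly independent.

Let $\Sigma_2\supseteq\Sigma_1$ be the finite set of those $\p$ for which
$u_1,u_2$ become dependent in $U(\p)$. By prime avoidance, there is $c\in R$
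which lies in every member of $\Sigma_2\setminus\Sigma_1$ and in no member of
$\Sigma_1$. Then $u_1+cu_2$ is non-zero in every $U(\p)$.
\end{proof}

\begin{Exam}
Let $k$ be a field and let $R$ be the subalgebra of
$k[x_1,x_2,y_1,y_2,\ldots]$ generated by the products $x_iy_j$. It is the
intersection of this polynomial ring with a subfield of its field of
fractions, and hence is a Krull domain. The ideal
$\{r\in R\mid rx_2y_1\in x_1y_1R\}$ is minimally generated by the infinitely
many elements $x_1y_j$. So $R$ is not coherent, although Theorem \ref{krull}
applies to it.
\end{Exam}

In the next result, no finiteness condition is imposed on the ring of
coefficients.

\begin{Theo}\label{polynomial}
Let $D$ be an integrally closed domain. Then every f-injective module over
$R=D[x]$ is absolutely pure.
\end{Theo}

\begin{proof}
If $D$ is finite, then it is a field and Theorem \ref{krull} applies. Assume
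that $D$ is infinite, with field of fractions $K$. For a valuation ring
$V\supseteq D$ of $K$ with residue field $\kappa$, let $V(x)$ be its Gauss
extension to $K(x)$. It has residue field $\kappa(x)$, and
$V(x)\cap K[x]=V[x]$. Thus $R$ is the intersection of the rings $V(x)$ and of
the localizations of $K[x]$ at its maximal ideals. We apply Lemma
\ref{unimodular} to this family.

Let $U\subseteq R^r$ be of rank $r\ge 2$, with generators $u_1,\ldots,u_m$. Let
$\delta\ge 0$ be a bound for the degrees of the $r\times r$ minors of the
matrix formed by the $u_i$, and put $d_i=i(\delta+1)$. For $c\in D^m$, consider
$$u(c)=\textstyle\sum_{i=1}^m (x^{d_i}+c_i)\,u_i .$$

We claim that $u(c)$ is unimodular at every $V(x)$, whatever $c$ is. Choose
$r$ of the generators whose determinant $\Delta$ has least value for $V(x)$.
They form a basis of $V(x)U$. Let $\gamma$ be a coefficient of $\Delta$ of
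least value. Then $\Delta/\gamma$ is a unit of $V(x)$, and
$\Delta'/\gamma\in V[x]$ for every $r\times r$ minor $\Delta'$. By Cramer's
rule, the coordinates of $(\Delta/\gamma)u_i$ in our basis are polynomials in
$V[x]$ of degree at most $\delta$. Let $p_i\in\kappa[x]^r$ be the reduction of
this coordinate vector. The $p_i$ are not all zero. If $j$ is the last index
with $p_j\ne0$, then $(x^{d_j}+\bar c_j)p_j$ has degree at least $d_j$, while
$(x^{d_i}+\bar c_i)p_i$ has degree at most $d_i+\delta<d_j$ for $i<j$. So the
sum of these vectors is non-zero, which proves the claim.

It remains to choose $c$. Fix a basis of the free $K[x]$-module $K[x]U$. For
$u\in U$ and $\alpha$ in an algebraic closure $\overline K$ of $K$, let
$u|_\alpha\in\overline K^{\,r}$ be the value at $\alpha$ of the coordinate
vector of $u$. The vectors $u_i|_\alpha$ span $\overline K^{\,r}$. Hence the
closed set
$$T=\{(c,\alpha)\in \overline K^{\,m}\times\overline K \mid
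\textstyle\sum_i(\alpha^{d_i}+c_i)\,u_i|_\alpha=0\}$$
has fibres of dimension $m-r$ over $\overline K$, and $\dim T\le m-r+1<m$. So
the projection of $T$ to $\overline K^{\,m}$ lies in a hypersurface. Since $D$
is infinite, some $c\in D^m$ lies outside it. For this $c$, the coordinates of
$u(c)$ have no common root, and $u(c)$ is unimodular at all the localizations
of $K[x]$ at maximal ideals.
\end{proof}

\section{Obstructions and the modules they define}

We now prepare the negative results. We shall build a module in $\A_n(R)$ by
freely adjoining solutions, one system at a time, as in \cite{ET}. To see that
a given system in $n+1$ unknowns stays unsolvable, we carry along a
homomorphism to a fixed module in which it has no solution. This way of
controlling a sequence of adjunctions is familiar from Hochster's construction
of big Cohen-Macaulay modules \cite{Ho}. The point to be exploited here is that
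each adjunction adds only finitely many relations.

\smallskip

Let $n\ge1$. Let $J=Ra_0+\cdots+Ra_{n+1}$, where $a_j\in Q$ and $a_0\ne0$, and
let $B$ be an $R$-submodule of $Q$. We call $(J,B)$ an
\emph{$n$-obstruction} if the following two conditions hold.
\begin{enumerate}
\item[(O1)] $J^{-1}\subseteq B$ and $1\notin JB$.
\item[(O2)] Let $Z$ be an $m\times n$ matrix over $R$, let $\mu\in Q^m$ be a
column, and let $F$ be a finitely generated submodule of $B$. If
$w\mu\in J^{-1}+F$ for all $w\in\Syz(Z)$, then $\mu\in B^m+ZQ^n$.
\end{enumerate}

Fix an $n$-obstruction $(J,B)$. By a \emph{stage}, we mean a triple
$(P,H,\rho)$, where $P$ is a free module of finite rank, $H$ is a submodule of
$P$, and $\rho:P\to Q$ is a homomorphism such that $\rho(H)\subseteq J^{-1}+F$
for some finitely generated submodule $F$ of $B$. By (O1), $\rho$ induces a
homomorphism $P/H\to Q/B$. A stage $(P',H',\rho')$ \emph{extends}
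$(P,H,\rho)$ if $P\subseteq P'$, $H'\cap P=H$ and $\rho'|_P=\rho$. In this
case, $P/H$ is a submodule of $P'/H'$.

\begin{Lemma}\label{step}
Let $(P,H,\rho)$ be a stage and let $Zx=b$ be a consistent system in $n$
unknowns over $P/H$. Then there is a stage $(P',H',\rho')$ extending
$(P,H,\rho)$ such that the system has a solution in $P'/H'$.
\end{Lemma}

\begin{proof}
Let $F$ be as in the definition of a stage. Lift $b$ to a column
$\beta\in P^m$ and put $\mu=\rho(\beta)\in Q^m$. For $w\in\Syz(Z)$, consistency
gives $w\beta\in H$, and so $w\mu\in J^{-1}+F$. By (O2), there is
$\xi\in Q^n$ with $\mu-Z\xi\in B^m$.

Put $P'=P\oplus R^n$ and let $e$ be the column formed by the $n$ new basis
elements. Let $H'$ be generated by $H$ and the $m$ entries of $\beta-Ze$, and
extend $\rho$ by setting $\rho'(e)=\xi$. Then $\rho'(H')\subseteq J^{-1}+F'$,
where $F'\subseteq B$ is generated by $F$ and the entries of $\mu-Z\xi$. So
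$(P',H',\rho')$ is a stage. An element $h+w(\beta-Ze)$ of $H'$, with $h\in H$
and $w\in R^m$, lies in $P$ only if $wZ=0$, and then it equals
$h+w\beta\in H$. Thus $H'\cap P=H$. The class of $e$ solves the system.
\end{proof}

\begin{Prop}\label{criterion}
If $R$ is countable and has an $n$-obstruction, then there is a countable
module which lies in $\A_n(R)$ but not in $\A_{n+1}(R)$.
\end{Prop}

\begin{proof}
Let $a$ be the row $(a_0,\ldots,a_{n+1})$. Choose an $(n+2)\times(n+1)$ matrix
$Z_0$ over $R$ whose columns form a basis of $\{y\in Q^{n+2}\mid ay=0\}$. Then
$$\Syz(Z_0)=R^{n+2}\cap Qa=J^{-1}a .$$
Put $P_0=R^{n+2}$, $H_0=J^{-1}a$ and $\rho_0(w_0,\ldots,w_{n+1})=w_0/a_0$. As
$\rho_0(H_0)=J^{-1}$, this is a stage. Let $b_0$ be the column formed by the
classes of the standard basis of $P_0$ in $M_0=P_0/H_0$. The system
$Z_0x=b_0$ has $n+1$ unknowns and is consistent.

Since $R$ is countable, there are only countably many systems over the module
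attached to any stage. By Lemma \ref{step} and a diagonal enumeration, we find
stages $(P_i,H_i,\rho_i)$, each extending the previous one, such that every
consistent system in $n$ unknowns over $M_i=P_i/H_i$ has a solution in some
$M_j$. Let $M$ be the union of the $M_i$. A consistent system over $M$ is a
consistent system over some $M_i$. Therefore $M\in\A_n(R)$.

The maps $\rho_i$ induce a homomorphism $M\to Q/B$, which sends $b_0$ to the
class of the column $\mu_0=(a_0^{-1},0,\ldots,0)^T$. If $Z_0x=b_0$ had a
solution in $M$, we would get $\mu_0\in B^{n+2}+Z_0Q^{n+1}$. Multiplying on the
left by $a$ would give $1\in JB$, contrary to (O1). Hence
$M\notin\A_{n+1}(R)$.
\end{proof}

\section{A one-dimensional Mori domain}

Throughout this section, we fix $n\ge1$ and a countable field $k$, which may
be finite. Our first example is a subring of a discrete valuation ring. It is
built from a $k$-subspace of the residue field which distinguishes
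dimension $n+1$ from dimension $n+2$.

\smallskip

Let $\lambda_1,\lambda_2,\ldots$ be indeterminates, and put
$K_i=k(\lambda_1,\ldots,\lambda_i)$ and $K=\bigcup_{i\ge0}K_i$. There are
countably many $k$-subspaces of $K$ of dimension at most $n+1$, and each lies
in some $K_i$. So we can list them as $X_1,X_2,\ldots$, in such a way that
each occurs infinitely often and $X_i\subseteq K_{i-1}$. Put
$$W_i=\lambda_1X_1+\cdots+\lambda_iX_i\qquad\text{and}\qquad
W=\textstyle\bigcup_{i\ge 0}W_i .$$
Each $W_i$ is finite dimensional. An element of $W_i\setminus W_{i-1}$ is a
polynomial of degree one in $\lambda_i$ over $K_{i-1}$, whence
$W\cap K_i=W_i$ for all $i$. For a $k$-subspace $Y$ of $K$, we write
$(W:Y)=\{c\in K\mid cY\subseteq W\}$.

\begin{Lemma}\label{subspace}
Let $Y$ be a $k$-subspace of $K$. Then $(W:Y)$ is infinite dimensional if and
only if $\dim_kY\le n+1$.
\end{Lemma}

\begin{proof}
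If $\dim_kY\le n+1$, then $Y=X_i$, and hence $\lambda_i\in(W:Y)$, for
infinitely many $i$. For the converse, it is enough to treat the case where
$\dim_kY=n+2$. Choose $s$ with $Y\subseteq K_s$, and fix $0\ne y\in Y$. We show
that $cy\in W_s$ for all $c\in (W:Y)$, which implies that $(W:Y)$ is finite
dimensional.

Suppose that $cy\in W_i\setminus W_{i-1}$ with $i>s$. Since $y\in K_{i-1}$, we
have $c=c_1\lambda_i+c_0$ with $c_0,c_1\in K_{i-1}$ and $c_1\ne 0$. Then
$cY\subseteq W\cap K_i=W_i$. Comparing the coefficients of $\lambda_i$, we get
$c_1Y\subseteq X_i$. This is impossible, as $\dim_kX_i\le n+1$.
\end{proof}

Let $O=K[t]_{(t)}$, a discrete valuation ring with residue field $K$, and put
$$R=k+tW+t^2O .$$
This is a countable subring of $O$ with field of fractions $Q=K(t)$.

\begin{Lemma}\label{mori}
The ring $R$ is a one-dimensional local Mori domain.
\end{Lemma}

\begin{proof}
An element congruent to $c+tw$ modulo $t^2O$, with $0\neq c\in k$ and $w\in W$,
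has an inverse congruent to $c^{-1}-tc^{-2}w$. So $R$ is local, with maximal
ideal $\m=R\cap tO$. If $0\ne r\in R$ has order $e$ in $t$, then
$\m^{e+2}\subseteq t^{e+2}O\subseteq rR$. Hence $\m$ is the only non-zero
prime.

We claim that each non-zero ideal $I$ contains a finitely generated ideal with
the same inverse. After dividing by an element of least order, we may assume
that $I$ is a fractional ideal with $1\in I\subseteq O$. Let $I'$ be any
submodule of $I$ containing $1$, and let $Y(I')$ be its image in $K$. Then
$t^2O\subseteq I'^{-1}\subseteq R$, and
$$I'^{-1}\cap tO=t\,(W:Y(I'))+t^2O$$
has codimension at most one in $I'^{-1}$, over $k$. If $\dim_kY(I)\le n+1$,
choose $I'$ finitely generated with $Y(I')=Y(I)$. Then $I'^{-1}/I^{-1}$ has
dimension at most one. Otherwise, choose $I'$ finitely generated with
$\dim_kY(I')\ge n+2$. Then $I'^{-1}/t^2O$ is finite dimensional by Lemma
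\ref{subspace}, and hence so is $I'^{-1}/I^{-1}$. In both cases, adding
finitely many elements of $I$ to $I'$ makes $I'^{-1}$ equal to $I^{-1}$. This
proves the claim.

Now let $I$ be the union of an ascending chain of divisorial ideals $I_j$, and
let $I'\subseteq I$ be finitely generated with $I'^{-1}=I^{-1}$. For large $j$,
we have $I'\subseteq I_j$, and so $I\subseteq (I'^{-1})^{-1}\subseteq I_j$.
Thus the chain is stationary.
\end{proof}

\begin{Theo}\label{first}
Over the one-dimensional local Mori domain $R$, there is a countable module
which lies in $\A_n(R)$ but not in $\A_{n+1}(R)$. In particular, it is
f-injective and not absolutely pure.
\end{Theo}

\begin{proof}
Put $a_j=\lambda_1^{\,j}$ for $0\le j\le n+1$. Let $Y$ be the $k$-span of the
$a_j$, let $J$ be their $R$-span, and let $B=tO$. By Proposition
\ref{criterion}, it suffices to show that $(J,B)$ is an $n$-obstruction.

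If $q\in J^{-1}$, then $q$ and $q\lambda_1$ lie in $R$, so that their residues
lie in $k$. This forces $q\in tO$. Hence
$$J^{-1}=t\,(W:Y)+t^2O\subseteq B .$$
Since $JB=B$ does not contain $1$, condition (O1) holds.

Let $Z$, $\mu$ and $F$ satisfy the hypothesis of (O2). The space $(W:Y)$ is
finite dimensional by Lemma \ref{subspace}, and $R$ acts on $tO/t^2O$ through
$k$. So there is a finite dimensional $k$-subspace $E$ of $K$ with
$$J^{-1}+F\subseteq tE+t^2O .$$
Suppose that $\mu\notin B^m+ZQ^n$. Let $w\in O^m$ be given by Lemma
\ref{short}, and put $c=w\mu$. Then $c\notin tO$, by part (3) of that lemma.
The residues of the entries of $w$ span a subspace $X$ of $K$ of dimension at
most $n+1$. For $\lambda\in(W:X)$, the row $t\lambda w$ has its entries in $R$,
and so belongs to $\Syz(Z)$. Therefore $t\lambda c\in tE+t^2O$, that is,
$$\lambda c\in E+tO\qquad\text{for all }\lambda\in(W:X).$$
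By Lemma \ref{subspace}, $(W:X)$ is infinite dimensional. Taking
$\lambda\neq 0$, we see that $c\in O$, so that $c$ has a non-zero residue
$\bar c$. But then $\bar c\,(W:X)\subseteq E$, a contradiction. This proves
(O2).
\end{proof}

\section{A completely integrally closed domain}

The ring of Section $4$ is not integrally closed, and it depends on $n$. In
view of Theorems \ref{krull} and \ref{polynomial}, one might expect all
integrally closed domains to satisfy Baer's criterion for absolute purity. We
show here that even a completely integrally closed domain can have all its
classes $\A_n(R)$ distinct. The subspace $W$ is replaced by a tower of
normalized Rees algebras, and linear dimension by transcendence degree.

\smallskip

Let $k$ be a countable field, and let $a_0,a_1,\ldots$ and
$\lambda_1,\lambda_2,\ldots$ be indeterminates. Put $A_0=k[a_0,a_1,\ldots]$,
with field of fractions $Q_0$, and put $Q_i=Q_0(\lambda_1,\ldots,\lambda_i)$
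and $Q=\bigcup_iQ_i$. List the finite subsets of $Q$ which contain $1$ as
$X_1,X_2,\ldots$, in such a way that each occurs infinitely often and
$X_i\subseteq Q_{i-1}$. For $i\ge1$, define inductively
\begin{align*}
A_i&=\text{the integral closure of }A_{i-1}[\lambda_iX_i]\text{ in }Q_i,\\
C_i&=\text{the integral closure of }A_{i-1}[X_i]\text{ in }Q_{i-1},
\end{align*}
and put $A=\bigcup_iA_i$. The field of fractions of $A_i$ is $Q_i$. Since
$C_i[\lambda_i]$ is integrally closed and contains $A_{i-1}[\lambda_iX_i]$, we
have
$$A_i\subseteq C_i[\lambda_i]. \eqno(*)$$
Evaluation at $\lambda_i=0$ maps $A_{i-1}[\lambda_iX_i]$ onto the integrally
closed ring $A_{i-1}$, and hence maps $A_i$ onto $A_{i-1}$. Composing these
evaluations, we obtain ring homomorphisms $\pi_i:A\to A_i$ which restrict to
the identity of $A_i$.

\smallskip

We also need a valuation. Put $t_j=a_j/a_0$ and $\kappa=k(t_1,t_2,\ldots)$.

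\begin{Lemma}\label{valuation}
There is a valuation ring $V\supseteq\kappa$ of $Q$, with maximal ideal $a_0V$
and residue field $\kappa$, such that $A\subseteq k+a_0V$ and
$g-\pi_i(g)\in a_0V$ for all $g\in A$ and $i\ge0$.
\end{Lemma}

\begin{proof}
Let $V_0=\kappa[a_0]_{(a_0)}$. It is a discrete valuation ring of $Q_0$, and
$A_0\subseteq k+a_0V_0$. For $i\ge 1$, let
$$V_i=\{g\in Q_{i-1}[\lambda_i]_{(\lambda_i)}\mid g(0)\in V_{i-1}\}.$$
This is the valuation ring of $Q_i$ obtained by composing the $\lambda_i$-adic
valuation with $V_{i-1}$. It has the same residue field as $V_{i-1}$, and
$V_i\cap Q_{i-1}=V_{i-1}$. The elements $g$ with $g(0)=0$ form a
$Q_{i-1}$-vector space, so they lie in $a_0V_i$. By induction, the maximal
ideal of $V_i$ is $a_0V_i$. Thus $V=\bigcup_iV_i$ is a valuation ring with
maximal ideal $a_0V$ and residue field $\kappa$. By $(*)$, we have
$g-g(0)\in a_0V$ for $g\in A_i$. Iterating, we get $g-\pi_i(g)\in a_0V$ for all
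$g\in A$ and all $i$. The case $i=0$ gives $A\subseteq k+a_0V$.
\end{proof}

It follows that $\m=A\cap a_0V$ is a maximal ideal of $A$. From now on, we put
$$R=A_\m .$$
This is a countable local domain contained in $k+a_0V$.

\begin{Lemma}\label{cic}
The domain $R$ is completely integrally closed.
\end{Lemma}

\begin{proof}
We first check that each $A_i$ is a polynomial ring $S[T]$, in a countable set
$T$ of indeterminates, over a finitely generated integrally closed $k$-algebra
$S$. This is clear for $A_0$. Suppose that $A_{i-1}=S[T]$. Choose a finite
subset $T_0$ of $T$ such that $X_i$ lies in the field of fractions of $S[T_0]$.
The normalization $S'$ of $S[T_0][\lambda_iX_i]$ is a finitely generated
$k$-algebra, and $A_i=S'[T\setminus T_0]$. Consequently, $A_i$ is a Krull
domain, and so is its localization $R_i$ at $\m\cap A_i$.

Next, $R\cap Q_i=R_i$. Indeed, suppose that $u/v=r/s$ with $u,v\in A_i$,
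$r\in A$ and $s\in A\setminus\m$. Applying $\pi_i$ to $su=rv$ gives
$\pi_i(s)u=\pi_i(r)v$, and $\pi_i(s)\notin\m$ by Lemma \ref{valuation}. So
$u/v\in R_i$.

Finally, suppose that $d\ne0$ and $dq^e\in R$ for all $e\ge 0$. Choose $i$ with
$d,q\in Q_i$. Then all the $dq^e$ lie in the Krull domain $R_i$, and hence
$q\in R_i$.
\end{proof}

The next lemma takes over the role of Lemma \ref{subspace}.

\begin{Lemma}\label{trdeg}
Let $C$ be a $k$-subalgebra of $V$ whose image in $\kappa$ has transcendence
degree at most $n$ over $k$. If $q\in Q$ and $qa_j\in C$ for $0\le j\le n+1$,
then $q\in V$.
\end{Lemma}

\begin{proof}
Suppose that $q\notin V$. Then $qa_0$ lies in $V\setminus a_0V$ and is a unit
of $V$. As $t_j=(qa_j)/(qa_0)$, the algebraically independent elements
$t_1,\ldots,t_{n+1}$ belong to the field of fractions of the image of $C$ in
$\kappa$. This contradicts the hypothesis.
\end{proof}

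\begin{Theo}\label{second}
Over the local completely integrally closed domain $R$, all the inclusions
$$\A_1(R)\supset\A_2(R)\supset\A_3(R)\supset\cdots$$
are strict, and each is witnessed by a countable module.
\end{Theo}

\begin{proof}
Fix $n\ge1$ and put $J=Ra_0+\cdots+Ra_{n+1}$. By Proposition \ref{criterion},
it suffices to show that $(J,V)$ is an $n$-obstruction. The image of $R$ in
$\kappa$ is $k$, so $J^{-1}\subseteq V$ by Lemma \ref{trdeg}. Moreover,
$JV=a_0V$ does not contain $1$. Thus (O1) holds.

Let $Z$, $\mu$ and $F$ satisfy the hypothesis of (O2), and let
$f_1,\ldots,f_h\in V$ generate $F$. We may assume that $\mu\notin ZQ^n$. Let
$w\in V^m$ be given by Lemma \ref{short}, and put $c=w\mu$. By part (3) of that
lemma, we only have to prove that $c\in V$.

Choose $i$ such that $X_i$ is the set of entries of $w$, and large enough for
$c,f_1,\ldots,f_h$ to lie in $Q_{i-1}$. Then $\lambda_iw\in\Syz(Z)$, and so
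$\lambda_ic\in J^{-1}+F$. Clearing denominators, we get an equation
$$s\lambda_ic=q+r_1f_1+\cdots+r_hf_h, \eqno(**)$$
where $s\in A\setminus\m$, $r_l\in A$, and $qa_j\in A$ for $0\le j\le n+1$. All
its terms lie in the localization of $A$ at $A_i\setminus\{0\}$. The map
$\pi_i$ extends to a homomorphism from this localization to $Q_i$ which is the
identity on $Q_i$, and $\pi_i(s)\notin\m$ by Lemma \ref{valuation}. Applying
it to $(**)$, we may assume that $s$, the $r_l$ and the $qa_j$ all lie in
$A_i$.

By $(*)$, the two sides of $(**)$ are now polynomials in $\lambda_i$ over
$Q_{i-1}$. Let $q'$ and $r'_l$ be the coefficients of $\lambda_i$ in $q$ and
$r_l$, respectively. Then
$$s(0)\,c=q'+r'_1f_1+\cdots+r'_hf_h,$$
where the $r'_l$ and the $q'a_j$ lie in $C_i$. The element
$s(0)=\pi_{i-1}(s)$ is a unit of $V$. Since $V$ is integrally closed and
contains $A_{i-1}$ and $X_i$, it contains $C_i$. In particular, it contains
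each $r'_lf_l$.

The image of $C_i$ in $\kappa$ is integral over the image of $A_{i-1}[X_i]$,
which is the $k$-algebra generated by the residues of the entries of $w$. By
Lemma \ref{short}(2), at most $n$ of these entries differ from $0$ and $1$. So
Lemma \ref{trdeg} applies to $C_i$ and gives $q'\in V$. Therefore $c\in V$,
and (O2) holds.
\end{proof}

\begin{Remark}
(1) By Theorem \ref{polynomial}, the ring $R[x]$ satisfies Baer's criterion for
absolute purity. By Theorem \ref{krull}, so do the rings $R_i$ in the proof of
Lemma \ref{cic}, whose union is $R$. Hence the criterion passes neither from
$R[x]$ to $R$, nor to ascending unions of domains.

\smallskip

\noindent (2) By Eklof's lemma (see \cite{ET}), the modules $N$ with
$\Ext^1_R(N,M)=0$, for a fixed $M$, are closed under transfinite extensions.
So, for every $n$, some finitely presented $R$-module with $n+1$ generators is
not a direct summand of a transfinite extension of finitely presented modules
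with $n$ generators.
\end{Remark}

Theorem \ref{krull} covers all factorial domains, but its proof uses the fact
that a non-zero element lies in only finitely many primes of height one. Our
methods do not decide what happens when only the existence of greatest common
divisors is retained.

\begin{Ques}
Is every f-injective module over a GCD domain absolutely pure?
\end{Ques}

\end{document}
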